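# The sharp convergence rate for Dirichlet partitions of random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osting and Reeb proved that Dirichlet $k$-partitions of random geometric graphs are consistent, and left the rate of convergence open. For $n$ points in $\mathbb R^d$ and bandwidth $\varepsilon$, we show under mild regularity assumptions that the graph optimum lies below the continuum optimum by an amount of exact order $\varepsilon+1/(n\varepsilon^d)$. The nearest-neighbour extension of every optimal graph partition solves the continuum problem to the same accuracy. We also prove their $\Gamma$-convergence theorem, in its full generality, down to a constant multiple of the connectivity scale.

## 1. Setting and results

Let $d\ge2$ and $k\ge1$. We use the standing hypotheses of Osting and Reeb [OR]:

- $U\Subset\Omega\subset\mathbb R^d$ are bounded Lipschitz domains.
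- $X$ consists of $n$ independent points with a continuous density $\rho$ on $\Omega$, bounded above and away from zero.
- The kernel $\eta\ge0$ is radial, nonincreasing, and positive and continuous at $0$. The moment $\int\eta(h)h_1^2\,dh$ is finite, and we normalize it to be $1$.

Put
$$N=n\varepsilon^d,\qquad \delta=\varepsilon+\frac1N,\qquad \eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon).$$
Energies and squared norms of vector-valued functions are summed over components.

**The graph problem.** Let the measure $m$ give mass $n^{-2}\eta_\varepsilon(x-y)$ to each ordered pair of distinct sample points. Set
$$Df(x,y)=\frac{f(y)-f(x)}{\varepsilon},\qquad E_n(f)=\int|Df|^2\,dm,\qquad \langle f,g\rangle_n=\frac1n\sum_Xfg.$$
Let $\lambda_n(V)=\min\{E_n(f):\|f\|_n=1,\ f=0\text{ off }V\}$. Let $\Lambda_n$ be the minimum of $\sum_i\lambda_n(V_i)$ over partitions $V_1,\dots,V_k$ of $X\cap U$. Nonnegative normalized first eigenvectors of the cells of an optimal partition form a *graph ground state* $u=(u_1,\dots,u_k)$.

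**The continuum problem.** Set $\mathcal E(f,g)=\int\rho^2\nabla f\cdot\nabla g$ and $\mathcal E(f)=\mathcal E(f,f)$. Set $\langle f,g\rangle=\int\rho fg$, with norm $\|\cdot\|$. Let $\lambda(W)$ be the corresponding first Dirichlet eigenvalue of an open set $W$. With $\Sigma\subset\mathbb R^k$ the union of the nonnegative coordinate half-axes, put
$$\mathcal S=\{v\in H^1_0(U;\Sigma):\|v_i\|=1\text{ for all }i\},\qquad\Lambda=\min_{\mathcal S}\mathcal E.$$
This is the mapping form [CL] of minimizing $\sum_i\lambda(U_i)$ over disjoint $U_i\subset U$. Let $\mathcal M$ be the set of minimizers, and let
$$\varpi(t)=\sup\{\operatorname{dist}_{L^2}(w,\mathcal M):w\in\mathcal S,\ \mathcal E(w)\le\Lambda+t\}.$$
By Rellich's theorem, $\varpi(t)\to0$ as $t\to0$.

### Previous results

Building on [GS], Osting and Reeb [OR, Theorem 1] proved almost sure $\Gamma$-convergence and compactness in $TL^2$. They require $N/\log n\to\infty$ for $d\ge3$, and $N/(\log n)^{3/2}\to\infty$ for $d=2$. Arguments of [CCS, CG] remove the extra logarithm in the plane (see [BS, Appendix A.3]), leaving $N/\log n\to\infty$. Compactness alone is known when $\varepsilon$ is comparable to the $\infty$-transport distance [MG].

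Osting and Reeb close by asking for a rate that quantifies the error of partitioning a sample. I know of no such rate for $k\ge2$. Rates are known for Cheeger cuts [GMT] and for linear eigenvalue problems:

- On closed manifolds, [GLV] obtains $n^{-2/(d+4)}$ up to logarithms.
- With Dirichlet conditions, [PH] obtains $(\log n/n)^{1/(2d+6)}$ for a truncated graph Laplacian on manifolds.
- For homogeneous Poisson clouds of fixed mean degree, [AV] obtains $O(\varepsilon)$ for Dirichlet eigenvalues, with a logarithmic correction if $d=2$. The comparison there is with a homogenized operator that depends on the degree.

### New results

The rate theorem uses one further hypothesis.

**(H)** $\rho$ is Lipschitz, $\eta$ is supported in the unit ball, and $U$ satisfies a uniform exterior ball condition. For example, $U$ may be convex or $C^{1,1}$.

**Theorem A.** *Assume* (H). *There are $c,C,C_0,\varepsilon_0>0$, depending only on $U,\Omega,\rho,\eta,k$, such that for $n\ge2$, $\varepsilon\le\varepsilon_0$ and $N\ge C_0\log n$, the following hold with probability at least $1-n^{-2}$.*

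*(a) The error in the optimal value has exact order $\delta$:*
$$c\Big(\varepsilon+\frac1{n\varepsilon^d}\Big)\le\Lambda-\Lambda_n\le C\Big(\varepsilon+\frac1{n\varepsilon^d}\Big).$$

*(b) For every optimal graph partition, the cores $U_i^n=\{z\in U:\operatorname{dist}(z,X\setminus V_i)>\varepsilon\}$ are disjoint open sets, and*
$$\Lambda\le\sum_i\lambda(U_i^n)\le\Lambda+C\delta.$$
*By domain monotonicity, the same holds for the partition of $U$ given by the label of the nearest point of $X\cap U$.*

*(c) For every graph ground state $u$ there is $v\in\mathcal M$ with $\|u-v\|_n\le C\delta+C\varpi(C\delta)$.*

The best bandwidth in this range is therefore $\varepsilon\asymp n^{-1/(d+1)}$, and the error in (a) then has exact order $n^{-1/(d+1)}$. Parts (a) and (b) need no uniqueness or stability of the continuum optimum. Part (c) gives a power rate only under a growth condition. For instance, $\varpi(t)\le C\sqrt t$ gives $O(\sqrt\delta)$. We make no claim about the Hausdorff distance.

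**Theorem B.** *Assume only the standing hypotheses. There is $C_0$ such that the conclusion of* [OR, Theorem 1] *holds whenever $\varepsilon_n\to0$ and $n\varepsilon_n^d\ge C_0\log n$. That is, almost surely, on maps into the union of the coordinate axes that vanish off $U$, the energies $E_n$ $\Gamma$-converge to $\mathcal E$ in $TL^2$, and sequences of bounded energy are precompact.*

The order $\log n$ cannot be lowered. If $\eta$ has compact support and $N\le c\log n$ with $c$ small, then with high probability $U$ contains $k$ isolated vertices (see [P]), so $\Lambda_n=0$.

**Method.** To a graph minimizer we attach a Lipschitz continuum map, by solving a penalized problem. We convert its gradient into flows on the graph whose energy error is quadratic in the local sampling fluctuations. These flows calibrate the graph problem, so no Lipschitz estimate for graph minimizers is needed.

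The differential inequalities in Section 3 follow Conti, Terracini and Verzini [CTV]. The use of flows is a form of Thomson's principle. Multiscale weak-norm estimates come from quantitative homogenization, as in [GLV]. Lemma 3 adapts Almgren's frequency argument.

**Conventions.** Sections 2–7 assume (H). We extend $\rho$ to a Lipschitz function on $\mathbb R^d$ with positive upper and lower bounds, and extend $H^1_0(U)$ functions by zero. We write $\operatorname{av}$ for a Lebesgue average, $\|\cdot\|_p$ for Lebesgue norms, $\tau_hw=w(\cdot+h)$, and
$$\hat v_i=v_i-\sum_{j\ne i}v_j.$$
We may assume $N\ge1$, so decreasing $\varepsilon_0$ makes $n$ large and $\delta$ small. We do this without comment. Note that
$$\delta\ge\varepsilon^{d/(d+1)}N^{-1/(d+1)}=n^{-1/(d+1)}\ge n^{-1/3}.\tag{1}$$

## 2. The sample

Fix $a\in(0,1)$ with $\eta(h)\ge\eta(0)/2$ for $|h|\le a$. Tile $\mathbb R^d$ by cubes of diameter $\ell=a\varepsilon/100$ and side $s=\ell/\sqrt d$. Let $O$ be the union of the cubes within $20\varepsilon$ of $U$.

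A *pair* is an ordered pair of distinct sample points at distance at most $\varepsilon$. It has $m$-mass at most $C/(nN)$. A *short* pair, one with $|x-y|\le100\ell$, has mass at least $c/(nN)$.

Put
$$\kappa=s^{-d}1_{[-s/2,s/2]^d},\qquad e_{xy}=\frac{y-x}\varepsilon,\qquad\kappa_{xy}(z)=\int_0^1\kappa(z-x-t(y-x))\,dt.$$
Each $\kappa_{xy}$ is a probability density, bounded by $s^{-d}$ and supported within $\ell/2$ of the segment $[x,y]$. For $w\in H^1$ and $w^\kappa=\kappa*w$,
$$Dw^\kappa(x,y)=\int\kappa_{xy}\;e_{xy}\cdot\nabla w.\tag{2}$$

For $z$ in a cube $Q\subset O$ with centre $z_Q$, and for $x\in X\cap O$, define
$$\theta(z)=\frac{\#(X\cap Q)}{ns^d},\qquad\beta(z)=\frac1N\sum_{y\in X\cap Q}\frac{y-z_Q}{\varepsilon},$$
$$A(z)=\int\kappa_{xy}(z)\,e_{xy}\otimes e_{xy}\,dm,\qquad b(x)=\frac1n\sum_{y\in X}\eta_\varepsilon(x-y)e_{xy}.$$
Finally, let $\|\varphi\|_*=\|\varphi\|_2+\sup_{h\neq0}|h|^{-1/2}\|\tau_h\varphi-\varphi\|_2$.

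**Lemma 1.** *If $C_0$ is large, the following hold with probability at least $1-Cn^{-3}$.*

**(G1)** *Every cube contains at most $CN$ sample points, and at least $cN$ if it lies in $\Omega$.*

**(G2)** $\displaystyle\int_O\big(|\theta-\rho|^2+|\beta|^2+|A-\rho^2\mathrm{Id}|^2\big)+\frac1n\sum_{X\cap O}|b|^2\le C\delta.$

**(G3)** *For all $\varphi$,* $\displaystyle\Big|\int_O\varphi(\theta-\rho)\Big|+\Big|\int_O\varphi(A-\rho^2\mathrm{Id})\Big|\le C\delta\|\varphi\|_*.$

*Proof.* Chernoff's inequality and a union bound give (G1).

Call an event *overwhelming* if it fails with probability $O(n^{-p})$ for every $p$. A Poisson process on $\Omega$ of intensity $n\rho$ has exactly $n$ points with probability at least $c/\sqrt n$. Hence an event that is overwhelming for this process is overwhelming for the sample. We work with the Poisson process, and $\mathbb E$ always refers to it. We need two facts, for each $2\le q<\infty$.

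**(P1)** Let $B$ be a ball of radius $C\varepsilon$. Let $\phi$ and $\Phi$ be bounded by $C$ and supported in $B$ and $B\times B$ respectively. Put
$$\Phi_1(x)=\varepsilon^{-d}\int\Phi(x,y)\rho(y)\,dy,\qquad\Phi^\circ(x)=N^{-1}\sum_{y\ne x}\Phi(x,y)-\Phi_1(x).$$
Then, in $L^q(\mathbb P)$, the sums $N^{-1}\sum\phi(x)$ and $N^{-2}\sum_{x\ne y}\Phi(x,y)$ are within $C_qN^{-1/2}$ of their means. Also, $N^{-1}\sum\Phi^\circ(x)^2$ has norm at most $C_q/N$.

The bound for the single sum follows from Bernstein's inequality. By Hölder's inequality, the Mecke formula and the single-sum bound,
$$\mathbb E\Big(N^{-1}\sum_x\Phi^\circ(x)^2\Big)^q\le C\varepsilon^{-d}\int_B\mathbb E\Big[\Big(\frac{\#(X\cap B)+1}N\Big)^{q-1}|\Phi^\circ(x)|^{2q}\Big]dx\le C_qN^{-q}.$$
The double sum equals $N^{-1}\sum\Phi_1(x)+N^{-1}\sum\Phi^\circ(x)$, so its bound follows from these two and Cauchy–Schwarz.

**(P2)** Let $Y_1,\dots,Y_M$ depend on the process in regions each of which meets boundedly many of the others. If $\|Y_j-\mathbb EY_j\|_{L^q}\le C_qt$ for all $q$, then
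$$\Big\|\sum_j(Y_j-\mathbb EY_j)\Big\|_{L^q}\le C_qt\sqrt M.$$
The centred sum is therefore overwhelmingly at most $n^{1/12}t\sqrt M$ in absolute value.

To see this, split the variables into boundedly many independent families, and apply the Marcinkiewicz–Zygmund and Markov inequalities. In particular, for one variable per cube and $t\le N^{-1/2}$, (1) gives, overwhelmingly,
$$\Big|\varepsilon^d\sum_Q(Y_Q-\mathbb EY_Q)\Big|\le Cn^{-5/12}\le Cn^{-1/12}\delta.\tag{3}$$

Since $\rho$ is Lipschitz and $\eta$ is radial, the quantities $\mathbb E\theta-\rho$, $\mathbb E\beta$, $\mathbb EA-\rho^2\mathrm{Id}$ and
$$\bar b(x)=\int\eta_\varepsilon(x-y)e_{xy}\rho(y)\,dy$$
are $O(\varepsilon)$. By (P1), the cube averages of $|\theta-\mathbb E\theta|^2$, $|\beta-\mathbb E\beta|^2$ and $|A-\mathbb EA|^2$ have $L^q$ norms at most $C_q/N$. So does $N^{-1}\sum_{X\cap Q}|b-\bar b|^2$. Now (3) gives (G2).

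For (G3), it suffices to bound $\int\varphi Y$, where $Y$ is $(\theta-\mathbb E\theta)1_O$ or an entry of $(A-\mathbb EA)1_O$. Let $\Pi_r$ denote averaging over nested dyadic cubes of side $r=2^js\le1$. By (P1) and (P2), the average of $Y$ over such a cube has $L^q$ norm at most $C_q(nr^d)^{-1/2}$. Applying (P2) to the squares of these averages gives, overwhelmingly and for all $r$,
$$\|\Pi_rY\|_2^2\le C(nr^d)^{-1}(1+n^{1/12}r^{d/2}).$$
Jensen's inequality gives $\|\varphi-\Pi_r\varphi\|_2\le Cr^{1/2}\|\varphi\|_*$. Telescoping over the scales,
$$\frac{|\int\varphi Y|}{\|\varphi\|_*}\le C\varepsilon^{1/2}\|Y\|_2+C\sum_rr^{1/2}\|\Pi_rY\|_2\le C\delta+C\sqrt{\varepsilon/N}+C\varepsilon^{1/2}N^{-1/4}n^{-5/24}\log n.$$
This is at most $C\delta$, because $\varepsilon^{1/2}N^{-1/4}\le\delta^{3/4}$ and $\delta^{1/4}\ge n^{-1/12}$. ∎

From now on we assume (G1)–(G3).

**Interpolation.** For $f:X\to\mathbb R$, let $\bar f$ equal the sample mean of $f$ on each cube of $O$, and $0$ off $O$. Put $I_0f=\kappa*\bar f$ and $If=\kappa*I_0f$.

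Within $10\varepsilon$ of $U$, both have the form $\sum_x\phi_x(z)f(x)$. Here $\sum_x\phi_x=1$, $0\le\phi_x\le C/N$, $|\nabla\phi_x|\le C/(N\varepsilon)$, $\int\phi_x\ge c/n$, and $\phi_x$ is supported in $B_{2\ell}(x)$.

Let $\mathcal F$ be the space of functions on $X$ that vanish at distance greater than $\varepsilon$ from $U$. For a function $F$ on pairs, put
$$[F](z)=N^{-2}\sum_{x,y\in X\cap B_{2\ell}(z)}|F(x,y)|.$$
For $f\in\mathcal F$, the properties above and Cauchy–Schwarz give
$$\|[F]\|_2^2\le C\int|F|^2\,dm,\qquad|\nabla I_0f|+|\nabla If|\le C[Df],\tag{4}$$
$$|f(x)-If(z)|\le\frac{C\varepsilon}N\sum_{y\in X\cap B_{3\ell}(x)}|Df(x,y)|\qquad\text{if }|z-x|\le\ell.\tag{5}$$
If $g$ is Lipschitz and vanishes off $U$, averaging (5) over $z$ gives
$$\|f-g\|_n\le C\|If-g\|_2+C\varepsilon\big(E_n(f)^{1/2}+\|\nabla g\|_\infty\big).\tag{6}$$

**The graph Laplacian.** We have $\int Df\,Dg\,dm=\langle Lf,g\rangle_n$, where
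$$Lf(x)=\frac2{n\varepsilon^2}\sum_{y\ne x}\eta_\varepsilon(x-y)(f(x)-f(y)).$$
By (G1), $0\le L\le C\varepsilon^{-2}$. On $X\cap U$ we write $Lf=\mathsf d\,(f-Pf)$, where $\mathsf d(x)\asymp\varepsilon^{-2}$ and $Pf(x)$ is a weighted mean over $y\ne x$. Its weights are at most $C/N$, and at least $c/N$ on short pairs.

## 3. Continuum minimizers

Let $\mathcal W(K)$ be the class of functions $w$ that vanish off $U$, are $K$-Lipschitz on $\mathbb R^d$, and for which $\operatorname{div}(\rho^2\nabla w)$ is a measure of total variation at most $K$. For such $w$, $\Delta w$ is also a measure of bounded variation, and
$$\|\tau_h\nabla w-\nabla w\|_2^2=\int(\tau_hw+\tau_{-h}w-2w)\,d(\Delta w)\le C_K|h|.\tag{7}$$

**Lemma 2.** *Let $0\le f_i\le K$. Let $v$ minimize $\mathcal E(v)-2\sum_i\langle\hat f_i,v_i\rangle$ over $\mathcal S$, and put $\alpha_i=\mathcal E(v_i)-\langle\hat f_i,v_i\rangle$. Then $v_i\in\mathcal W(C_K)$, and for $0\le\varphi\in H^1_0(U)$,*
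$$\mathcal E(\hat v_i,\varphi)\ge\Big\langle\alpha_iv_i-\sum_{j\ne i}\alpha_jv_j+\hat f_i,\ \varphi\Big\rangle.\tag{8}$$
*If $f=0$, then $\operatorname{div}(\rho^2\nabla v_i)=\mu_i-\alpha_i\rho v_i$, with $\mu_i\ge0$ supported in $\{v_i=0\}$.*

*Proof.* A minimizer exists by the direct method, and $\mathcal E(v)+|\alpha_i|\le C_K$. It minimizes
$$\Psi(w)=\sum_i\Big(\frac{\mathcal E(w_i)}{\|w_i\|^2}-\frac{2\langle\hat f_i,w_i\rangle}{\|w_i\|}\Big)$$
over maps $w\in H^1_0(U;\Sigma)$ with nonzero components. Put $g_i=\alpha_iv_i+\hat f_i$. If such maps satisfy $w^t\to v$ in $H^1$ and $\|w^t-v\|=O(t)$ as $t\downarrow0$, expanding $\Psi$ gives
$$\mathcal E(w^t)-\mathcal E(v)\ge2\sum_i\langle g_i,w_i^t-v_i\rangle-o(t).$$

*Differential inequalities.* First replace $v_i$ by $(v_i-t\varphi)^+$, where $0\le\varphi\in H^1(\mathbb R^d)$. This gives $\mathcal E(v_i,\varphi)\le\langle g_i1_{v_i>0},\varphi\rangle$. Thus
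$$\mu_i=\operatorname{div}(\rho^2\nabla v_i)+\rho g_i1_{v_i>0}$$
is a nonnegative measure on $\mathbb R^d$, of mass $\int\rho g_i1_{v_i>0}\le C_K$.

Next let $0\le\varphi\in H^1_0(U)$, and take $w_i^t=(\hat v_i+t\varphi)^+$ and $w_j^t=(v_j-t\varphi)^+$ for $j\ne i$. This map is $\Sigma$-valued and has energy $\mathcal E(\hat v_i+t\varphi)$. Hence
$$\mathcal E(\hat v_i,\varphi)\ge\Big\langle g_i1_{\hat v_i\ge0}-\sum_{j\ne i}g_j1_{v_j>0},\ \varphi\Big\rangle.$$
Since $-\hat f_j\ge\hat f_i$ for $j\ne i$, we obtain (8).

*Boundary estimate.* We have $-\operatorname{div}(\rho^2\nabla v_i)\le C(1+v_i)$, so $v_i\le C$ by [GT, Theorem 8.15]. For an exterior ball $B_R(y)$, the function $C(R^{-p}-|x-y|^{-p})$ is a barrier when $p$ and $C$ are large. Thus $v_i\le C\operatorname{dist}(\cdot,U^c)$.

Fix $z\in U$ and put $\Theta(r)=1+(\operatorname{av}_{B_r(z)}|\nabla v|^2)^{1/2}$. Caccioppoli's inequality gives $\Theta(r_1)\le C$ for $r_1=\min\{r_0,\operatorname{dist}(z,U^c)/2\}$, where $r_0$ is a small constant.

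*Lipschitz estimate.* For $r\le r_1$, let $h$ minimize $\int_B|\nabla h|^2$ among $\Sigma$-valued maps on $B=B_r(z)$ with the trace of $v$. By truncation, $h$ is bounded. Comparison in $\Psi$, together with the Lipschitz continuity of $\rho$, gives
$$\int_B(|\nabla v|^2-|\nabla h|^2)\le Cr\int_B|\nabla v|^2+C\int_B\xi,\qquad\xi=\sum_i|v_i-h_i|.$$
Here $\xi$ is the distance between $v$ and $h$ in the tree $\Sigma$. Their midpoint $w$ in the tree has components $\frac12(\hat v_i+\hat h_i)^+$. Any two half-axes form a line, so locality of weak gradients gives, almost everywhere,
$$|\nabla w|^2+\tfrac14|\nabla\xi|^2=\tfrac12|\nabla v|^2+\tfrac12|\nabla h|^2,\qquad|\nabla v|\le|\nabla h|+|\nabla\xi|.$$
Minimality of $h$ therefore gives $\frac12\int_B|\nabla\xi|^2\le\int_B(|\nabla v|^2-|\nabla h|^2)$. With Poincaré's inequality for $\xi\in H^1_0(B)$, this yields $\operatorname{av}_B|\nabla\xi|^2\le Cr\Theta(r)^2$.

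The squared distance between two energy-minimizing maps into a nonpositively curved space, such as $\Sigma$, is subharmonic [KS, §2.4]. Applied to translates of $h$, this shows that $|\nabla h|^2$ is subharmonic. Hence
$$\operatorname{av}_{B_{r/2}(z)}|\nabla h|^2\le\operatorname{av}_B|\nabla h|^2\le\operatorname{av}_B|\nabla v|^2,$$
and so $\Theta(r/2)\le(1+C\sqrt r)\Theta(r)$. Iteration gives $|\nabla v|\le C_K$ almost everywhere.

Finally, if $f=0$, then (8) shows that $\mu_i$ vanishes on the open set $\{v_i>0\}$. ∎

## 4. The graph optimum lies below the continuum optimum

In this section we prove
$$\Lambda_n\le\Lambda-c\delta.\tag{9}$$
Fix a map in $\mathcal M$, and let $w$ be any of its components. By Lemma 2, $\operatorname{div}(\rho^2\nabla w)=\mu-\alpha\rho w$. We first show that (7) is sharp for $w$.

**Lemma 3.** *For all small $\varepsilon$, $\ \sup_{|h|\le\varepsilon}\|\tau_h\nabla w-\nabla w\|_2^2\ge c\varepsilon$.*

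*Proof.* Suppose that the supremum is $o(\varepsilon_j)$ along a sequence $\varepsilon_j\to0$. We have $\Delta w-\rho^{-2}\mu\in L^2$ and $\|\tau_hw+\tau_{-h}w-2w\|_2=o(|h|)$. Since $w\ge0$ and $w$ vanishes on the support of $\mu$, the identity in (7) gives
$$\sup_{|h|\le\varepsilon_j}\int\tau_hw\,d\mu=o(\varepsilon_j).$$
Let $\psi_j$ be a standard even mollifier at scale $\varepsilon_j$, and put $w_j=\psi_j*w$. It follows that $\int|\nabla w_j|\,d\mu\to0$.

Test the equation with $\phi(x_1)\partial_1w_j$, where $\phi$ is smooth. The term containing $\mu$ tends to zero. With $g=\rho^2\phi$, symmetrization and Rademacher's theorem give
$$\int g\,\nabla w\cdot\partial_1\nabla w_j=\frac12\iint(g(x)-g(y))\,\partial_1\psi_j(x-y)\,\nabla w(x)\cdot\nabla w(y)\longrightarrow-\frac12\int\partial_1g\,|\nabla w|^2.$$
In the limit we obtain
$$\int\phi'\big[\rho^2|\nabla w|^2-\alpha\rho w^2-2\rho^2(\partial_1w)^2\big]=-\int\phi\big[\partial_1(\rho^2)|\nabla w|^2-\alpha(\partial_1\rho)w^2\big].\tag{10}$$

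Define
$$H(t)=\int_{x_1=t}\rho^2w^2,\qquad T(t)=\int_{x_1=t}\rho^2(\partial_1w)^2,\qquad G(t)=\int_{x_1<t}(\rho^2|\nabla w|^2-\alpha\rho w^2).$$
Testing the equation with $\phi(x_1)w$ shows that $G(t)=\int_{x_1=t}\rho^2w\,\partial_1w$ for almost every $t$. Hence $G^2\le HT\le CH$ and $|H'-2G|\le CH$.

Let $t_0=\inf\{x_1:w(x)>0\}$. On a short interval $(t_0,t_1]$, Poincaré's inequality in a slab gives
$$G(t)\ge c\int_{x_1<t}(|\nabla w|^2+w^2)>0.$$
On this interval $H>0$, and (10) gives $|G'-2T|\le CG$. Therefore
$$\Big(\log\frac GH\Big)'\ge\frac{2T}G-\frac{2G}H-C\ge-C.$$
So $G/H$ stays bounded as $t\downarrow t_0$, and then so does $(\log H)'$. This contradicts $H(t)\to H(t_0)=0$. ∎

**The term $\varepsilon$.** By (P1) and (3), overwhelmingly,
$$\|w\|_n^2=1+O(n^{-1/12}\delta),\qquad E_n(w)=\mathbb EE_n(w)+O(n^{-1/12}\delta).$$
The mean is
$$\mathbb EE_n(w)=\iint\eta(h)\Big(\int_0^1h\cdot\nabla w(x+t\varepsilon h)\,dt\Big)^2\rho(x)\rho(x+\varepsilon h)\,dx\,dh.$$
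Write the squared mean in $t$ as the mean square minus the variance. The mean square contributes
$$\iint\eta(h)(h\cdot\nabla w(z))^2\int_0^1\rho(z-t\varepsilon h)\rho(z+(1-t)\varepsilon h)\,dt\,dz\,dh=\mathcal E(w)+o(\varepsilon).$$
Here we used Rademacher's theorem, dominated convergence and $\int_0^1(1-2t)\,dt=0$.

In the variance term, bound $\rho$ from below and use Plancherel's theorem. Let $\tilde w$ be the Fourier transform of $w$. Since $t^2-4\sin^2(t/2)\ge c\min(t^2,t^4)$, this term is at least
$$c\int|\tilde w(\xi)|^2|\xi|^2\min(1,\varepsilon^2|\xi|^2)\,d\xi\ge c\sup_{|h|\le\varepsilon}\|\tau_h\nabla w-\nabla w\|_2^2.$$
By Lemma 3, the Rayleigh quotient $R=E_n(w)/\|w\|_n^2$ satisfies
$$R\le\mathcal E(w)-c\varepsilon+Cn^{-1/12}\delta.\tag{11}$$

**The term $1/N$.** Let $V=X\cap\{w>0\}$. The principal submatrix $L_V$ has spectrum in $[\lambda_n(V),C\varepsilon^{-2}]$, so
$$\|(L_V-R)w\|_n^2\le\|(L_V-\lambda_n(V))w\|_n^2\le C\varepsilon^{-2}(R-\lambda_n(V)).\tag{12}$$
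In $\{w>0\}$ the Laplacian of $w$ is bounded, so $w$ is locally $C^{1,3/4}$ there. Fix a closed ball $B\subset\{w>0\}$ on which $\nabla w\ne0$. On $X\cap B$,
$$\varepsilon Lw=-2(b-\bar b)\cdot\nabla w+O(\varepsilon^{3/4}).$$
By the Mecke formula,
$$\mathbb E\,\frac1n\sum_{X\cap B}\big((b-\bar b)\cdot\nabla w\big)^2=\frac1N\int_B\int\eta(h)^2(h\cdot\nabla w(x))^2\rho(x+\varepsilon h)\rho(x)\,dh\,dx\ge\frac cN.$$
By (P1) and (3), the sum is overwhelmingly within $Cn^{-1/12}\delta$ of this mean. So (12) gives
$$R-\lambda_n(V)\ge c/N-C\varepsilon^{3/2}-Cn^{-1/12}\delta.$$
Together with (11), this yields $\lambda_n(V)\le\mathcal E(w)-c\delta$. The $k$ components give disjoint sets $V$, and enlarging them to a partition can only lower the eigenvalues. This proves (9).

The events used so far hold together with probability at least $1-n^{-2}$. The rest of the proof of Theorem A is deterministic.

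## 5. Flows on the graph

**Lemma 4.** *For every $w\in\mathcal W(K)$ there is a function $J$ on pairs with the following properties, where $C$ depends on $K$.*

**(F1)** $\mathcal E(If,w)=\int Df\,J\,dm$ *for all* $f\in\mathcal F$.

**(F2)** $|J(x,y)|\le C\operatorname{av}_{B_{3\varepsilon}(x)}|\nabla w|$.

**(F3)** $\int(J-Dw^\kappa)^2\,dm+\|\nabla Iw^\kappa-\nabla w\|_2^2\le C\delta$.

**(F4)** $\int J^2\,dm\le\mathcal E(w)+C\delta$.

*Proof.* Put $\omega(z)=\operatorname{av}_{B_{2\varepsilon}(z)}|\nabla w-\nabla w(z)|$. By (7), $\|\omega\|_2^2\le C\varepsilon$. By (2),
$$|Dw^\kappa(x,y)-e_{xy}\cdot\nabla w(z)|\le C\omega(z)\qquad\text{if }\operatorname{dist}(z,[x,y])\le2\ell.\tag{13}$$

*Step 1: construction.* For $f\in\mathcal F$, let
$$\mathcal R(f)=\mathcal E(If,w)-\int Df\,Dw^\kappa\,dm.$$
In the last integral write $f=If+(f-If)$, and apply (2) to $If=\kappa*I_0f$. This gives
$$\mathcal R(f)=\int\nabla I_0f\cdot\big(\kappa*(\rho^2\nabla w)-T\big)-\langle f-If,Lw^\kappa\rangle_n,$$
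where $T(z)=\int\kappa_{xy}(z)\,e_{xy}\,Dw^\kappa\,dm$.

Set $H_1=|\kappa*(\rho^2\nabla w)-T|$ and $H_2=\varepsilon|Lw^\kappa|$. Both vanish at distance greater than $2\varepsilon$ from $U$. By (13) and (G1),
$$H_1\le C\big(|A-\rho^2\mathrm{Id}|+\omega+\varepsilon\big),\qquad H_2(x)\le C\big(|b(x)|+\operatorname{av}_{B_\ell(x)}\omega\big).$$
Now (4), (5) and (G2) give
$$|\mathcal R(f)|\le\int|Df|\,H\,dm,\qquad\int H^2\,dm\le C\delta,\tag{14}$$
where $H(x,y)=C\big(H_2(x)+\operatorname{av}_{B_{2\ell}(x)}H_1\big)$.

By the Hahn–Banach theorem in $L^1(H\,dm)$, there is $J'$ with $|J'|\le H$ and $\mathcal R(f)=\int Df\,J'\,dm$ for all $f\in\mathcal F$. Put $J=Dw^\kappa+J'$. This gives (F1) and the first bound in (F3).

By (2) and (G1), each of $H_1(x)$, $H_2(x)$ and $|Dw^\kappa(x,y)|$ is at most $C\operatorname{av}_{B_{2\varepsilon}(x)}|\nabla w|$. This gives (F2).

*Step 2: the second bound in (F3).* Fix $z$ within $2\varepsilon$ of $U$, and let $l(x)=\nabla w(z)\cdot x$. The local gradient bound in (4) and (13) give $|\nabla I(w^\kappa-l)(z)|\le C\omega(z)$.

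On a cube $Q$ we have $\bar l=l(z_Q)+O(\varepsilon|\beta|)$. The convolution of $\kappa$ with the step function $l(z_Q)$ is exactly $l$. Hence $|\nabla Il(z)-\nabla w(z)|\le C\operatorname{av}_{B_\ell(z)}|\beta|$. Square, integrate, and use (G2).

*Step 3: energy.* By (F1) with $f=w^\kappa$,
$$\int J^2\,dm=2\mathcal E(Iw^\kappa,w)-E_n(w^\kappa)+\int(J')^2\,dm.$$
We have $|Iw^\kappa-w|\le C\varepsilon$, and $\operatorname{div}(\rho^2\nabla w)$ has bounded variation. Thus $\mathcal E(Iw^\kappa,w)=\mathcal E(w)+O(\varepsilon)$.

By (2), the following difference is a variance, and (13) bounds it:
$$\int\nabla w\cdot A\nabla w-E_n(w^\kappa)=\iint\kappa_{xy}(z)\big(e_{xy}\cdot\nabla w(z)-Dw^\kappa(x,y)\big)^2dz\,dm\le C\varepsilon.\tag{15}$$
Finally, (7) gives $\|\nabla w\otimes\nabla w\|_*\le C$. By (G3), $\int\nabla w\cdot A\nabla w=\mathcal E(w)+O(\delta)$. These estimates prove (F4). ∎

## 6. The matching bound

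Fix an optimal graph partition with ground state $u$. Put $\lambda_i=\lambda_n(V_i)$, so that $\lambda_i\le\Lambda$ by (9). Let $V_0=X\setminus U$. Let $\mathcal C$ be the set of *cut* pairs, whose endpoints lie in different sets among $V_0,\dots,V_k$. Note that $|u|=\sum_iu_i$.

**Lemma 5.** *We have $|u|\le C$ and*
$$\int_{\mathcal C}|Du_i|\,dm\le C\varepsilon.\tag{16}$$
*On $X\cap U$ we have $u_i\le2Pu_i$ and $P|u|\le2k|u|$.*

*Proof.* Sum the equation $Lu_i=\lambda_iu_i$ over $V_i$. Pairs inside $V_i$ cancel, leaving
$$\varepsilon^{-1}\int_{\mathcal C}|Du_i|\,dm=\lambda_i\langle u_i,1\rangle_n\le\lambda_i.$$
This proves (16).

For the uniform bound we use Moser iteration. Let $g=u_i^p$ with $1\le p\le c\varepsilon^{-2}$. On $X\cap U$ we have $(1-\lambda_i/\mathsf d)u_i\le Pu_i$. The Jensen and Bernoulli inequalities give $Lg\le p\lambda_ig$ there. Hence
$$E_n(g)\le Cp\|g\|_n^2,\qquad g(x)\le2Pg(x)\le C\operatorname{av}_{B_{2\varepsilon}(x)}Ig.$$
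The case $p=1$ gives $u_i\le2Pu_i$. With $\chi=d/(d-1)$, Sobolev's inequality and (4) give
$$\Big(\frac1n\sum_Xg^{2\chi}\Big)^{1/(2\chi)}\le C\|Ig\|_{2\chi}\le C\sqrt p\,\|g\|_n.$$
Iterate with $p=1,\chi,\chi^2,\dots$ until $p\ge\log(1/\varepsilon)$. The product of the factors $(C\sqrt p)^{1/p}$ converges, so $\|u_i^p\|_n^{1/p}\le C$ at the last step. Since $g\le2Pg\le C\varepsilon^{-d}\|g\|_n$, we get $u_i\le C$.

Finally, let $x\in V_i$ and $j\ne i$. Change $u_i(x)$ to $0$ and $u_j(x)$ to $t=Pu_j(x)$. The first change increases $E_n(u_i)-\lambda_i\|u_i\|_n^2$ from $0$ by at most $\mathsf d(x)u_i(x)^2/n$. The second decreases $E_n(u_j)-\lambda_j\|u_j\|_n^2$ from $0$ by at least $\mathsf d(x)t^2/n$.

Both new squared norms lie in $[1/2,2]$, so optimality forces $t\le2u_i(x)$. Also $Pu_i(x)\le u_i(x)$. Summing over the components proves the last claim. ∎

**Step 1: an almost admissible continuum map.** We have $1=\int\theta\,\overline{u_i^2}$ and $|\overline{u_i^2}-(Iu_i)^2|\le C\varepsilon[Du_i]$. The function $(Iu_i)^2$ is bounded in $H^1$, so (G3) gives
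$$\|Iu_i\|^2=1+O(\delta).\tag{17}$$
For $i\ne j$ we have $u_i(x)u_j(y)\le\varepsilon^2|Du(x,y)|^2$, and hence $\int Iu_i\,Iu_j\le C\varepsilon^2$.

Let $\zeta=\min\{1,\operatorname{dist}(\cdot,U^c)/\ell\}$ and $r_i=(1-\zeta)Iu_i$. Let $V_i'$ be the set of points of $V_i$ within $3\ell$ of $U^c$. Then
$$\frac{|r_i(z)|}\varepsilon+|\nabla r_i(z)|\le\frac CN\sum_{x\in V_i'\cap B_{2\ell}(z)}\frac{u_i(x)}\varepsilon.$$
By the exterior ball condition and (G1), each point of $V_i'$ forms at least $cN$ short pairs with points of $V_0$. Therefore, for $q=1,2$,
$$\int\big(|r_i|/\varepsilon+|\nabla r_i|\big)^q\le C\int_{\mathcal C}|Du_i|^q\,dm.$$
The right side is $O(\varepsilon)$ for $q=1$ and $O(1)$ for $q=2$. Consequently $p_i=\zeta Iu_i/\|\zeta Iu_i\|\in H^1_0(U)$ satisfies
$$0\le p_i\le C,\quad\mathcal E(p_i)\le C,\quad\|\nabla(p_i-Iu_i)\|_1\le C\delta,\quad\langle p_i,p_j\rangle\le C\varepsilon^2\ \ (i\ne j).\tag{18}$$

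**Step 2: penalization.** Let $v$ be a minimizer in Lemma 2 with $f_i=Mp_i$, for a constant $M$ chosen below. Put $t_i=\langle\hat p_i,v_i\rangle\le1$.

The map with components $\hat p_i^{\,+}$ is $\Sigma$-valued. Since $(p_i-\hat p_i^{\,+})^2\le p_i\sum_{j\ne i}p_j$, we have $\|\hat p_i^{\,+}\|\ge1-C\varepsilon$. Using its normalization as a competitor gives
$$\mathcal E(v)+2M\sum_i(1-t_i)\le C_1(1+M\varepsilon),$$
with $C_1$ independent of $M$. Take $M=2C_1$ and $\varepsilon\le1/M$. Then $\mathcal E(v)\le M$ and $t_i\ge1/2$.

Test (8) with $\varphi=p_i$ and sum over $i$. Since $\alpha_i=\mathcal E(v_i)-Mt_i$,
$$\sum_i\mathcal E(p_i,\hat v_i)\ge\sum_i(\alpha_it_i+M)-C\varepsilon^2=\mathcal E(v)+\sum_i(1-t_i)\big(M(1+t_i)-\mathcal E(v_i)\big)-C\varepsilon^2.$$
The last sum is nonnegative. As $|\nabla v|\le C$, (18) gives
$$S:=\sum_i\mathcal E(Iu_i,\hat v_i)\ge\mathcal E(v)-C\delta.\tag{19}$$

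**Step 3: calibration.** Let $J_i$ be the flow of Lemma 4 for $v_i$. That lemma holds simultaneously for all of $\mathcal W(K)$, so it applies although $v$ depends on the sample. Put $J_*=\sum_i|J_i|$. By (F2), $J_*\le C$.

For $i\ne j$ we have $|\nabla v_i||\nabla v_j|=0$ almost everywhere, and hence
$$|\nabla v_i|\,|\tau_h\nabla v_j|\le|\tau_h\nabla v_i-\nabla v_i|\,|\tau_h\nabla v_j-\nabla v_j|.$$
By (F2), (G1) and (7),
$$\int|J_i||J_j|\,dm\le C\sup_{|h|\le6\varepsilon}\int|\nabla v_i|\,|\tau_h\nabla v_j|\le C\varepsilon.$$
With (F4), this gives $\int J_*^2\,dm\le\mathcal E(v)+C\delta$.

Define on pairs
$$\Xi=|Du|^2+J_*^2-2\cdot1_{\mathcal C^c}\sum_iDu_i\,\hat J_i.$$
Off $\mathcal C$, at most one $Du_i$ is nonzero. Also $|\hat J_i|\le J_*$. Thus
$$\Xi\ge(|Du|-J_*)^2\ \text{ on all pairs},\qquad\Xi\ge(Du_i-\hat J_i)^2\ \text{ on pairs in }V_i.\tag{20}$$
By (F1), $S=\int\sum_iDu_i\,\hat J_i\,dm$. By (16), cut pairs contribute $O(\varepsilon)$ to this integral. Using (19) and $\mathcal E(v)\ge\Lambda$, we conclude that
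$$0\le\int\Xi\,dm\le\Lambda_n+\mathcal E(v)-2S+C\delta\le\Lambda_n-\Lambda+C\delta.$$
Together with (9), this proves Theorem A(a). It also gives
$$\int\Xi\,dm\le C\delta,\qquad2S-\mathcal E(v)\le\Lambda+C\delta.\tag{21}$$

## 7. The graph partition is nearly optimal in the continuum

By (G1), every point of $U$ is within $\varepsilon$ of a sample point, so the cores $U_i^n$ are disjoint. This gives the first inequality in (b). Set
$$Z=\mathbb R^d\setminus\bigcup_iU_i^n,\qquad Z'=\{\operatorname{dist}(\cdot,Z)<\varepsilon\},\qquad G(z)=\frac1{N\varepsilon}\sum_{x\in X\cap B_{2\ell}(z)}|u(x)|.$$
Then $|Iu|/\varepsilon+|\nabla Iu|+[Du]\le CG$.

**Lemma 6.** $\displaystyle\int_{Z'}(G^2+|\nabla v|^2)\le C\delta$.

*Proof.* First consider points $z$ within $10\varepsilon$ of $\partial U$. Each cube near $z$ is joined to a cube outside $U$ by a chain of boundedly many adjacent cubes. Telescoping the cube means of $|u|$ along these chains gives
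$$G(z)^2\le C\varepsilon^{-d}\int_{B_{C\varepsilon}(z)^2}|Du|^2\,dm.$$
By (20), $|Du|^2\le C+2\Xi$. The pairs within $C\varepsilon$ of $\partial U$ have total mass $O(\varepsilon)$. So, by (21), these points contribute $O(\delta)$ to $\int G^2$. At all other points outside $U$, $G=0$.

Now let $z\in Z'\cap U$ be farther than $10\varepsilon$ from $\partial U$. Then $B_{2\varepsilon}(z)$ meets two different cells $V_i$ and $V_j$.

The inequality $P|u|\le2k|u|$ shows that the minimum of $|u|$ on a cube in $U$ is at least $c$ times its mean on any equal or adjacent cube. Chaining this bound and using $|u|\le2P|u|$ gives
$$\min_{X\cap B_{4\varepsilon}(z)}|u|\ge c\,u_*,\qquad u_*:=\max_{X\cap B_{4\varepsilon}(z)}|u|.$$
Suppose $u_*>0$. Apply $u_i\le2Pu_i$ at a point of $V_i\cap B_{2\varepsilon}(z)$. It shows that $V_i$ has at least $cN$ points in $B_{3\varepsilon}(z)$. The same holds for $V_j$.

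Hence some cube meeting this ball has at least $c_1N$ points of $V_i$, and some such cube has at least $c_1N$ points outside $V_i$. We may take $2c_1N$ smaller than the lower bound in (G1). Join these cubes by a chain of adjacent cubes in $B_{4\varepsilon}(z)$, and take the last cube in the chain with at least $c_1N$ points of $V_i$. Either it or its successor has at least $c_1N$ points outside $V_i$.

This produces $c_1^2N^2$ short cut pairs, on each of which $|Du|\ge cu_*/\varepsilon$. Therefore
$$G(z)^2\le C\frac{u_*^2}{\varepsilon^2}\le C\varepsilon^{-d}\int_{\mathcal C\cap B_{4\varepsilon}(z)^2}|Du|^2\,dm.$$
This also holds if $u_*=0$. On $\mathcal C$ we have $|Du|^2\le\Xi$. Integrating in $z$ and using (21) gives $\int_{Z'}G^2\le C\delta$.

Finally, (4) and (20) give
$$|\nabla v_j|\le|\nabla v_j-\nabla Iv_j^\kappa|+C[Dv_j^\kappa-J_j]+C[\sqrt\Xi\,]+CG.$$
By (F3), (4) and (21), the first three terms on the right have squared $L^2$ norm $O(\delta)$. ∎

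**Proof of Theorem A(b) and (c).** Put
$$q_i=\min\{1,\operatorname{dist}(\cdot,Z)/\varepsilon\}\;Iu_i.$$
On $U_j^n$ we have $Iu_i=0$ for $i\ne j$, so $q_i\in H^1_0(U_i^n)$. Off $Z'$ we have $q=Iu$. On $Z'$ we have $|q-Iu|/\varepsilon+|\nabla q|\le CG$. By (17) and Lemma 6,
$$\|q-Iu\|\le C\delta,\qquad\|q_i\|=1+O(\delta).$$

Since $|\nabla\hat v_i|=|\nabla v|$, almost everywhere on $U_i^n$ we have
$$|\nabla Iu|^2=2\sum_j\nabla Iu_j\cdot\nabla\hat v_j-|\nabla v|^2+|\nabla Iu_i-\nabla\hat v_i|^2.\tag{22}$$
All sample points within $2\ell$ of $U_i^n$ belong to $V_i$. So on $U_i^n$, (4) and (20) give
$$|\nabla Iu_i-\nabla\hat v_i|\le C[\sqrt\Xi\,]+C[\hat J_i-D\hat v_i^\kappa]+|\nabla I\hat v_i^\kappa-\nabla\hat v_i|.$$
The right side has squared $L^2$ norm $O(\delta)$.

Integrate (22) against $\rho^2$ off $Z'$, and use Lemma 6 for all terms on $Z'$. With (21), this yields
$$\mathcal E(q)\le2S-\mathcal E(v)+C\delta\le\Lambda+C\delta.$$
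The normalized map $\tilde q=(q_i/\|q_i\|)_i$ lies in $\mathcal S$ and satisfies
$$\sum_i\lambda(U_i^n)\le\mathcal E(\tilde q)\le\Lambda+C\delta.$$
This proves (b).

Moreover, $\|\tilde q-Iu\|\le C\delta$ and $\operatorname{dist}_{L^2}(\tilde q,\mathcal M)\le\varpi(C\delta)$. The maps in $\mathcal M$ are uniformly Lipschitz by Lemma 2, so (6) gives (c). ∎

## 8. Proof of Theorem B

Property (G1) and the bounds (4)–(6) do not use (H). We fix $C_0$ so that (G1) holds almost surely for all large $n$.

For $R\in\mathbb N$, let $E_n^R\le E_n$ be the energy with kernel $\eta1_{B_R}$, and let $\sigma_R=\int_{B_R}\eta\,h_1^2\,dh$. Then $\sigma_R\uparrow1$. Keep the same grid. Replacing the support radius $1$ by $R$ changes only constants and the widths of the neighbourhoods used above.

If $\rho$ is merely continuous, the $O(\varepsilon)$ errors from freezing $\rho$ become $o(1)$. By Borel–Cantelli, almost surely and for every $R$, (G2) then holds with right side $o(1)$ and with $\sigma_R\rho^2\mathrm{Id}$ in place of $\rho^2\mathrm{Id}$. This has two consequences.

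First, for $w\in C_c^\infty(U)$ we have $\omega=O(\varepsilon)$ in (13). The proof of (14) gives
$$\Big|\sigma_R\mathcal E(If,w)-E_n^R(f,w^\kappa)\Big|\le o(1)\,E_n(f)^{1/2}\qquad(f\in\mathcal F).\tag{23}$$
Second, the variance in (15) is nonnegative. So for every Lipschitz $w$ vanishing off $U$,
$$\limsup_nE_n^R(w^\kappa)\le\sigma_R\mathcal E(w).\tag{24}$$

*Compactness.* Let $f_n$ vanish off $U$ and have bounded energy. By (4), a subsequence of $If_n$ converges weakly in $H^1(\mathbb R^d)$ and strongly in $L^2$. The limit $f$ vanishes off $\overline U$, so $f\in H^1_0(U)$ because $U$ is Lipschitz.

Almost surely the empirical measures converge weakly, so $g|_X\to g$ in $TL^2$ for every Lipschitz $g$. Applying (6) with $g\in C_c^\infty(U)$ close to $f$ in $L^2$ shows that $f_n\to f$ in $TL^2$. Apply this to each component. The constraint on the values passes to the limit because the union of the axes is closed.

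*Liminf inequality.* For such a sequence and $w\in C_c^\infty(U)$,
$$E_n(f_n)\ge2E_n^R(f_n,w^\kappa)-E_n^R(w^\kappa).$$
By (23) and (24), $\liminf_nE_n(f_n)\ge\sigma_R\big(2\mathcal E(f,w)-\mathcal E(w)\big)$. Let $w\to f$ in $H^1_0(U)$, let $R\to\infty$, and sum over the components.

*Limsup inequality.* Lipschitz maps whose components have disjoint compact supports in $U$ are dense among the admissible $H^1_0$ maps. To see this, split each component into its positive and negative parts, which reduces to nonnegative components. Replace $v_i$ by $\min(v_i,\varphi_i)$, with $0\le\varphi_i\in C_c^\infty(U)$ close to $v_i$, to obtain compact supports. For a mollifier $\psi_t$, the functions $(\psi_t*\hat v_i-t)^+$ then converge to $v_i$ in $H^1$. Their supports are disjoint because $\hat v_i+\hat v_j\le0$ for $i\ne j$.

For a map $v$ in this dense class, $v^\kappa|_X$ is admissible for large $n$ and converges to $v$ in $TL^2$. By (G1) and the monotonicity of $\eta$,
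$$E_n(v^\kappa)-E_n^R(v^\kappa)\le C\|\nabla v\|_\infty^2\int_{|h|>R/2}\eta(h/2)|h|^2\,dh.$$
The right side tends to $0$ as $R\to\infty$. Thus (24) gives $\limsup_nE_n(v^\kappa)\le\mathcal E(v)$. A diagonal argument completes the proof. ∎

## References

[AV] S. Armstrong, R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.

[BS] L. Bungert, D. Slepčev, *Convergence of graph Dirichlet energies and graph Laplacians on intersecting manifolds of varying dimensions*, arXiv:2509.24458.

[CCS] M. Caroccia, A. Chambolle, D. Slepčev, *Mumford–Shah functionals on graphs and their asymptotics*, Nonlinearity 33 (2020).

[CG] J. Calder, N. García Trillos, *Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs*, Appl. Comput. Harmon. Anal. 60 (2022).

[CL] L. Caffarelli, F.-H. Lin, *An optimal partition problem for eigenvalues*, J. Sci. Comput. 31 (2007).

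[CTV] M. Conti, S. Terracini, G. Verzini, *On a class of optimal partition problems related to the Fučík spectrum and to the monotonicity formulae*, Calc. Var. PDE 22 (2005).

[GLV] N. García Trillos, C. Li, R. Venkatraman, *Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds*, arXiv:2506.00171.

[GMT] N. García Trillos, R. Murray, M. Thorpe, *From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds*, Arch. Ration. Mech. Anal. 244 (2022).

[GS] N. García Trillos, D. Slepčev, *A variational approach to the consistency of spectral clustering*, Appl. Comput. Harmon. Anal. 45 (2018).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.

[KS] N. Korevaar, R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993).

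[MG] S. Mercer, Y. van Gennip, *Uniform Sobolev inequalities on geometric graphs*, arXiv:2607.16948.

[OR] B. Osting, T. H. Reeb, *Consistency of Dirichlet partitions*, arXiv:1708.05472.

[P] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[PH] J. W. Peoples, J. Harlim, *Spectral convergence of symmetrized graph Laplacian on manifolds with boundary*, arXiv:2110.06988.
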